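\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Tate modules of superelliptic Jacobians]{Tate modules of superelliptic Jacobians by way of a larger cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_N$ be the Jacobian of a curve $Y^N=f(X)$ that is totally and tamely ramified over each of its $n+1$ branch points. Wang, Xue and Yu proved that the Tate module $T_\ell J_N$ is free of rank $n-1$ over $\zz_\ell[T]/(1+T+\cdots+T^{N-1})$ for every prime $\ell$ other than the characteristic. We give a short proof, the same in all characteristics. In the difficult case $\ell\mid N$, we exhibit $J_N[\ell]$ as a quotient of the lattice $T_\ell J_{\ell N}/T_\ell J_N$, which is a module over a product of discrete valuation rings.
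\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $K$. Curves are smooth, projective and connected, and $\ell$ is always a prime different from $\Char K$. For an abelian variety $A$, the group of $K$-points killed by an integer $m$ is written $A[m]$. The Tate module $T_\ell A=\varprojlim A[\ell^i]$ is a free $\zz_\ell$-module of finite rank, and $T_\ell A/\ell T_\ell A=A[\ell]$.

Let $N>1$ be an integer invertible in $K$, and let $f(X)=\prod_{i=1}^n(X-\alpha_i)^{e_i}$, where the $\alpha_i\in K$ are distinct and
\begin{equation}\label{eq:hyp}
  e_1,\dots,e_n \text{ and } \deg f \text{ are all prime to } N.
\end{equation}
Write $C_N$ for the curve with affine equation $Y^N=f(X)$, and $J_N$ for its Jacobian. A primitive $N$-th root of unity $\xi_N\in K$ defines an automorphism $\delta_N\colon (X,Y)\mapsto(X,\xi_NY)$ of $C_N$, which acts on $J_N$ by push-forward of divisors. Put
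\[
  P_N(T)=1+T+\cdots+T^{N-1},\qquad R=\zz[T]/(P_N(T)),\qquad R_\ell=R\otimes\zz_\ell .
\]
Since $P_N(\delta_N)=0$ on $J_N$ (Lemma~\ref{lem:rational}), the ring $R$ acts on $J_N$ through $T\mapsto\delta_N$. Our purpose is to give a simpler proof of the following result of Wang, Xue and Yu \cite[Theorem~1.1]{WXY}.

\begin{thm}[Main Theorem]\label{thm:main}
The $R_\ell$-module $T_\ell J_N$ is free of rank $n-1$ for every prime $\ell\ne\Char K$. When $K=\cc$, the $R$-module $H_1(C_N(\cc),\zz)$ is projective of rank $n-1$.
\end{thm}

The structure of the group of fixed points is an ingredient of the original proof \cite[Theorem~3.5]{WXY}. Here it is a consequence.

\begin{cor}\label{cor:fixed}
The points of $J_N(K)$ fixed by $\delta_N$ form a group isomorphic to $(\zz/N\zz)^{n-1}$.
\end{cor}

By a comparison of ranks, Theorem~\ref{thm:main} amounts to saying that $J_N[\ell]$ is generated by $n-1$ elements over $\zz[T]$. This is easy if $\ell\nmid N$, because $R_\ell$ is then a product of discrete valuation rings. If $\ell\mid N$, the ring $R_\ell$ is in general singular, and this is the difficulty. But in that case \eqref{eq:hyp} also holds for $\ell N$, so we may use the curve $C_{\ell N}$ lying \emph{above} $C_N$. The lattice $T_\ell J_{\ell N}/T_\ell J_N$ maps onto $J_N[\ell]$, and the ring $\zz_\ell[T]/(P_{\ell N}/P_N)$ acting on it is again a product of discrete valuation rings. So the easy argument applies to this lattice. For $N=4$ and $\ell=2$, for example, the ring $\zz_2[T]/((T+1)(T^2+1))$ is traded for the discrete valuation ring $\zz_2[T]/(T^4+1)$.

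\begin{rem}
For $\ell\mid N$, the proof in \cite{WXY} goes by induction through the curves \emph{below} $C_N$. It computes the fixed points of $\delta_N$ on $J_N$, identifies $\ker P_M(\delta_N)$ with $J_M$ for $M\mid N$, and applies a freeness criterion over Artinian Gorenstein rings. We need neither the induction nor any of these three steps. A related descent to quotient curves was used by Greither and Popescu \cite{GP} for Picard $1$-motives.

Over $\cc$ there are topological proofs, which show even that $H_1(C_N(\cc),\zz)$ is free over $R$. Catanese \cite[Theorem~4.3]{Cat} uses the Reidemeister--Schreier method. Arul \cite[Corollary~2.3.6]{Arul} treats separable $f$ using the homology basis of Molin and Neurohr \cite{MN}. To obtain all of Theorem~\ref{thm:main} in this way, one must also lift the curve and its automorphism to characteristic zero and invoke a specialization theorem. The proof below stays over $K$ and uses no fundamental group.
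\end{rem}

\begin{rem}
The ingredients of our proof are known. Lemma~\ref{lem:rational}, the case $\ell\nmid N$ and the passage from $J_N[\ell]$ to $T_\ell J_N$ are essentially as in \cite{WXY}. The use of discrete valuation rings to prove freeness of Tate modules is classical; see \cite{Ribet}. Proposition~\ref{prop:cover}, which we prove in full, is a dual form of the fact that the Prym variety of a ramified cyclic cover of degree $\ell$ contains the $\ell$-torsion of the Jacobian of the base. That fact is in Mumford \cite{Prym} for double covers, and in Xue and Yu \cite[Subsection~2.11]{XY} for the present curves. The step that we believe to be new is to apply it to $C_{\ell N}\to C_N$ in order to bound the number of generators of $J_N[\ell]$.
\end{rem}

Section~\ref{sec:covers} deals with an arbitrary ramified cyclic cover of degree $\ell$. Section~\ref{sec:super} turns to the curves $C_N$ and proves the theorem and its corollary. An elementary lemma on cyclotomic rings is left to Section~\ref{sec:arith}.

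\section{Ramified covers of curves}\label{sec:covers}

\begin{sect}
We recall the general facts about Jacobians that will be used. Let $\pi\colon C'\to C$ be a Galois cover of curves with group $G$, and let $J'$ and $J$ be the Jacobians of $C'$ and $C$. The identities
\begin{equation}\label{eq:pushpull}
  \pi_*\pi^*=|G|,\qquad \pi^*\pi_*=\sum_{\sigma\in G}\sigma
\end{equation}
hold already for divisors. The Weil pairings $e$ on $J[\ell]$ and $e'$ on $J'[\ell]$ are perfect, and
\begin{equation}\label{eq:adjoint}
  e'(\pi^*x,y)=e(x,\pi_*y)\qquad (x\in J[\ell],\ y\in J'[\ell]).
\end{equation}
See \cite[Section~20]{AV} for the pairing, and \cite[Proposition~A.6]{Moch} for the duality between $\pi^*$ and $\pi_*$. Finally, let $\sigma\ne1$ be an automorphism of $C$ whose order is finite and invertible in $K$. Its fixed points are simple, so Weil's trace formula reads
\begin{equation}\label{eq:trace}
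  \Tr(\sigma\mid T_\ell J)=2-\#\{Q\in C(K): \sigma Q=Q\};
\end{equation}
see \cite[Proposition~11.2]{Milne} or \cite[Section~VI.4]{Serre}.
\end{sect}

\begin{prop}\label{prop:cover}
Suppose that $G=\langle\tau\rangle$ has order $\ell$ and that $\tau$ fixes a point $Q\in C'(K)$. Then the $\zz_\ell$-module
\[
  L=T_\ell J'/\pi^*T_\ell J
\]
is torsion free and is killed by $1+\tau+\cdots+\tau^{\ell-1}$, and $\pi_*$ induces a surjection $L\to J[\ell]$.
\end{prop}

\begin{proof}
We first check that $\pi^*\colon J(K)\to J'(K)$ is injective. Represent an element of the kernel by a divisor $D$ whose support avoids $\pi(Q)$, and write $\pi^*D=\Div(u)$. This divisor is $\tau$-invariant, so $u\circ\tau=cu$ with $c\in K^\times$. As $u(Q)$ is finite and nonzero, evaluation at $Q$ gives $c=1$. Thus $u=v\circ\pi$ for some $v\in K(C)^\times$, and $D=\Div(v)$.

Suppose that $\ell y=\pi^*x$ with $y\in T_\ell J'$ and $x\in T_\ell J$. Since $\pi^*$ is injective on $J[\ell]$, we have $x=\ell x_1$ for some $x_1\in T_\ell J$, and then $y=\pi^*x_1$. Hence $L$ is torsion free. It is killed by $\sum_j\tau^j=\pi^*\pi_*$.

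By \eqref{eq:adjoint}, the map $\pi_*\colon J'[\ell]\to J[\ell]$ is the transpose of an injective map, so it is surjective. The resulting surjection $T_\ell J'\to J[\ell]$ vanishes on $\pi^*T_\ell J$, because $\pi_*\pi^*=\ell$.
\end{proof}

\section{Superelliptic Jacobians}\label{sec:super}

We return to the setting of Section~\ref{sec:intro} and put $r=n-1$. By \eqref{eq:hyp}, the map $X\colon C_N\to\pp^1$ is a Galois cover with group $\langle\delta_N\rangle$, totally ramified over $\alpha_1,\dots,\alpha_n,\infty$ and unramified elsewhere. So every nontrivial power of $\delta_N$ has exactly $n+1$ fixed points on $C_N$.

\begin{lem}\label{lem:rational}
We have $P_N(\delta_N)=0$ on $J_N$, and $T_\ell J_N[1/\ell]\cong R_\ell[1/\ell]^r$ as $\qq_\ell[T]$-modules. In particular, $T_\ell J_N$ has rank $(N-1)r$ over $\zz_\ell$.
\end{lem}

\begin{proof}
By \eqref{eq:pushpull}, $P_N(\delta_N)$ factors through $\Jac(\pp^1)=0$. By \eqref{eq:trace}, $\delta_N^i$ has trace $-r$ for $0<i<N$. Taking the trace of $P_N(\delta_N)=0$, we find that the identity has trace $(N-1)r$. This is also the character of $R_\ell[1/\ell]^r$, since $R_\ell[1/\ell]$ is the regular representation of $\langle\delta_N\rangle$ modulo the trivial one.
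\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose a quotient ring $\OO$ of $\zz_\ell[T]$ and a finitely generated $\OO$-module $L$ without $\ell$-torsion that maps $\zz_\ell[T]$-linearly onto $J_N[\ell]$.

If $\ell\nmid N$, take $\OO=R_\ell$ and $L=T_\ell J_N$.

If $\ell\mid N$, then $\ell N$ has the same prime factors as $N$, so it is invertible in $K$ and satisfies \eqref{eq:hyp}. Choose the primitive root $\xi_{\ell N}$ so that $\xi_{\ell N}^\ell=\xi_N$, and consider
\[
  \pi\colon C_{\ell N}\to C_N,\qquad (X,Y)\mapsto(X,Y^\ell).
\]
This is a Galois cover of degree $\ell$. Its group is generated by $\tau=\delta_{\ell N}^N$, which fixes the point at infinity. Since $\pi\delta_{\ell N}=\delta_N\pi$, both $\pi_*$ and $\pi^*$ commute with $T$. By Proposition~\ref{prop:cover} we may take
\[
  \OO=\zz_\ell[T]/(1+T^N+\cdots+T^{(\ell-1)N}),\qquad
  L=T_\ell J_{\ell N}/\pi^*T_\ell J_N .
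\]

In both cases $\OO$ is a finite product of discrete valuation rings $\OO_i$, by Lemma~\ref{lem:dvr}. As $L$ has no $\ell$-torsion, it is a product of free $\OO_i$-modules $L_i$. Lemma~\ref{lem:rational}, applied to $N$ in the first case and to $\ell N$ in the second, shows that $L[1/\ell]$ is generated by $r$ elements over $\qq_\ell[T]$. So each $L_i$ has rank at most $r$, and $L$ is a quotient of $\OO^r$. Therefore
\begin{equation}\label{eq:gen}
  J_N[\ell]\ \text{ is generated by $r$ elements over }\zz[T].
\end{equation}
Lifting these generators gives an $R_\ell$-linear map $R_\ell^r\to T_\ell J_N$ that is surjective modulo $\ell$. Both sides are free of rank $(N-1)r$ over $\zz_\ell$. Hence the determinant of this map is a unit, and the map is an isomorphism.

Now let $K=\cc$ and $H=H_1(C_N(\cc),\zz)$. For every $\ell$ we have $H\otimes\zz_\ell\cong T_\ell J_N$, compatibly with $\delta_N$. Thus $H$ is an $R$-module, free of rank $(N-1)r$ over $\zz$, with $H/\ell H\cong J_N[\ell]$. The argument following \eqref{eq:gen}, with the localization $\zz_{(\ell)}$ in place of $\zz_\ell$, gives $H\otimes\zz_{(\ell)}\cong(R\otimes\zz_{(\ell)})^r$. Every maximal ideal of $R$ contains some prime $\ell$, so $H$ is locally free of rank $r$, that is, projective of rank $r$.
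\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
A point fixed by $\delta_N$ is killed by $P_N(1)=N$, and $J_N[N]\cong(R/NR)^r$ by Theorem~\ref{thm:main}. Apply the snake lemma to multiplication by $N$ on the exact sequence
\[
  0\to R\xrightarrow{\,T-1\,}R\to\zz/N\zz\to0 .
\]
It shows that the kernel of $T-1$ on $R/NR$ is isomorphic to $\zz/N\zz$.
\end{proof}

\section{An arithmetic result}\label{sec:arith}

\begin{lem}\label{lem:dvr}
Each of the following rings is a finite product of discrete valuation rings:
\begin{enumerate}
\item[(i)] $\zz_\ell[T]/(P_N(T))$, when $\ell\nmid N$;
\item[(ii)] $\zz_\ell[T]/(1+T^N+\cdots+T^{(\ell-1)N})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a complete discrete valuation ring, and let $g\in A[T]$ be monic with separable reduction. By Hensel's lemma, $g$ is a product of monic polynomials whose reductions are irreducible and distinct. So $A[T]/(g)$ is a product of discrete valuation rings, each unramified over $A$ \cite[Section~I.6]{Serre}.

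For (i), take $A=\zz_\ell$ and $g=P_N$. For (ii), write $N=qm$ with $q$ a power of $\ell$ and $\ell\nmid m$. The polynomial in (ii) equals $\Phi_{\ell q}(T^m)$, where $\Phi_{\ell q}(S)=1+S^q+\cdots+S^{(\ell-1)q}$ is the cyclotomic polynomial. The ring $A=\zz_\ell[S]/(\Phi_{\ell q}(S))$ is a complete discrete valuation ring with uniformizer $S-1$, because $\Phi_{\ell q}(S+1)$ is Eisenstein. The ring in (ii) is $A[T]/(T^m-S)$, and $T^m-S$ reduces to the separable polynomial $T^m-1\in\ff_\ell[T]$.
\end{proof}

\end{document}
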